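\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\def\R{\mathbb{R}}
\def\D{\mathcal{D}}
\def\C{\mathcal{C}^0}
\def\W{\mathcal{W}_{\mathcal{D}}}
\def\V{\mathcal{V}_{\mathcal{D}}}
\def\Pol{\mathcal{P}}
\DeclareMathOperator{\supp}{supp}

\title{Smoothing theorems and cofibrant homotopy types for infinite-dimensional manifolds without partitions of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kihara proved that continuous maps out of a Fr\'echet manifold $M$ can be smoothed up to homotopy, and that $M$ has the smooth homotopy type of a cofibrant diffeological space, if all open subsets of $M$ admit smooth partitions of unity. Most classical Banach manifolds violate this hypothesis. In this paper, we treat separable metrizable Fr\'echet manifolds without it. We give a necessary and sufficient condition for the smoothing theorem to hold on all open subsets of $M\times\R^n$, and we verify it for all submanifolds of Fr\'echet spaces and all real analytic Banach manifolds. We also show that separable Banach--Lie groups, manifolds of $C^k$ and Sobolev maps, and all manifolds modelled on $C[0,1]$ have the smooth homotopy type of a cofibrant object.
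\end{abstract}

\section{Introduction}
Write $\D$, $\mathcal S$, and $\C$ for the categories of diffeological spaces, simplicial sets, and arc-generated spaces. Kihara \cite{K1,K2} put a model structure on $\D$ for which the singular functor $S^\D:\D\to\mathcal S$ and the underlying space functor $\tilde\cdot:\D\to\C$ are Quillen equivalences. These equivalences do not by themselves control the inclusion
\[
\iota_{A,Y}:S^\D\D(A,Y)\longrightarrow S\C(\widetilde A,\widetilde Y),
\]
which compares smooth maps with continuous maps. Accordingly, two problems are posed in \cite{K2}. For which infinite-dimensional manifolds is $\iota$ a weak equivalence? Which of them lie in the class $\W$ of spaces having the smooth homotopy type of a cofibrant object?

The best answers so far \cite{K3} require smooth partitions of unity on every open subset of the source; see also \cite{Cl}, and \cite{Wo} for finite-dimensional sources. This excludes all manifolds modelled on $C[0,1]$, or on $\ell^p$ or $L^p[0,1]$ with $p$ not an even integer, since these spaces have no smooth bump function \cite{Ku,BF}. On such spaces, continuous functions cannot in general be approximated uniformly by smooth ones. We show that the smoothing theorem nevertheless survives.

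Throughout, a {\sl manifold} is a separable metrizable $C^\infty$-manifold without boundary modelled on Fr\'echet spaces. We call $M$ {\sl weakly $C^\infty$-regular} if every neighborhood $V$ of a point contains a neighborhood $W$ of that point with the following property:
\begin{equation}\label{wr}
\text{for each $y\notin V$, some $a\in C^\infty(M)$ has $a|_W=0$ and $a(y)\ne0$.}
\end{equation}
The following is our first main result.

\begin{thm}\label{smoothing}
For a manifold $M$, the following conditions are equivalent:
\begin{itemize}
\item[(i)] $M$ is weakly $C^\infty$-regular.
\item[(ii)] $\iota_{U,Y}$ is a weak equivalence for every open set $U\subset M\times\R^n$ $(n\ge0)$ and every $Y\in\W$.
\item[(iii)] Every continuous map from such a set $U$ to any manifold is homotopic to a smooth map.
\item[(iv)] Every continuous map from an open subset of $M\times\R$ to $S^1$ is homotopic to a smooth map.
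\end{itemize}
\end{thm}

Unlike smooth paracompactness, condition (i) places no restriction on the model space. Say that a Fr\'echet space $E$ has the {\sl extension property} if every germ of a smooth real function at a point of $E$ is the germ of a smooth function on $E$.

\begin{thm}\label{regular}
\begin{itemize}
\item[(1)] Every submanifold of a separable Fr\'echet space, in particular every open subset, is weakly $C^\infty$-regular.
\item[(2)] Every real analytic Banach manifold is weakly $C^\infty$-regular.
\item[(3)] Let $E$ be a separable Fr\'echet space. If $E$ has the extension property, then every manifold modelled on $E$ is weakly $C^\infty$-regular. If it does not, then some manifold modelled on $E\times\R$ has a continuous map to $S^1$ which is not homotopic to a smooth map.
\end{itemize}
\end{thm}

Next, we turn to the second problem. A {\sl connecting map} for a diffeological space $Y$ is a smooth map $\Lambda:Y\times Y\times I\to Y$, where $I=[0,1]$, such that
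\[
\Lambda(y,x,0)=y\ \text{ for all }(y,x),\qquad \Lambda(y,x,1)=x\ \text{ near the diagonal of }\widetilde{Y\times Y}.
\]
This is a smooth relative of local equiconnectedness (cf.\ \cite{Mi}). It is essential that $\Lambda$ be defined everywhere.

\begin{thm}\label{criterion}
A weakly $C^\infty$-regular manifold is in $\W$ if and only if it has a connecting map.
\end{thm}

\begin{thm}\label{cofibrant}
The following are in $\W$:
\begin{itemize}
\item[(1)] every Banach--Lie group with separable Lie algebra;
\item[(2)] the manifolds $C^k(Z,N)$ $(0\le k\le\infty)$ and $W^{k,p}(Z,N)$ $(1\le p<\infty$, $kp>\dim Z)$, where $Z$ and $N$ are finite-dimensional and $Z$ is compact;
\item[(3)] every manifold modelled on a Banach space $E$ which has a bounded smooth map $E\to E$ equal to the identity near $0$. This includes $E=C[0,1]$ and all separable $C^*$-algebras.
\end{itemize}
\end{thm}

For these spaces $M$, it follows that $\iota_{M,N}$ is a weak equivalence for every manifold $N$, and that de Rham's theorem holds (Corollary \ref{deRham}). We do not decide whether every manifold is weakly $C^\infty$-regular (Problem \ref{problem}), and we do not claim that weak $C^\infty$-regularity alone implies membership in $\W$.

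The closest earlier work without partitions of unity concerns linear problems. Building on Lempert's exhaustion method \cite{Le}, Patyi and Simon \cite{PS} proved the vanishing of real analytic sheaf cohomology on closed split analytic submanifolds of open sets in Banach spaces with an unconditional basis. By the exponential sequence, this smooths $S^1$-valued maps on those manifolds. Atkin \cite{A1,A2} showed how to globalize local extensions of smooth functions, and our gluing argument in Section 5 is a variant of his. The bounded maps in Theorem \ref{cofibrant}(3) are the {\sl blid maps} of Belitskii and Rayskin \cite{BR}.

In Section 2, we recall the results of \cite{K2,K3} which we use. In Section 3, we develop a substitute for uniform approximation. We prove Theorem \ref{smoothing} in Section 4, Theorem \ref{regular} in Section 5, and Theorems \ref{criterion} and \ref{cofibrant} in Section 6.

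\section{The classes $\W$ and $\V$}
Smoothness is understood as in \cite{KM}, but we do not assume that smooth functions separate points. Manifolds form a full subcategory of $\D$ closed under finite products, and $\widetilde M$ is $M$ with its manifold topology \cite[4.11]{KM}. Smooth homotopies are concatenated after reparametrization by a fixed smooth function $\beta:I\to I$ which is $0$ near $0$ and $1$ near $1$.

Open subsets of Hilbert spaces, separable or not, admit smooth partitions of unity (\cite{To}, \cite[Section 16]{KM}). We use this fact without further mention.

Let $\V$ be the class of $Y\in\D$ for which $S^\D Y\to S\widetilde Y$ is a weak equivalence. Note that $\pi_0\iota_{A,Y}$ is the map from smooth homotopy classes to continuous homotopy classes.

\begin{thm}[Kihara]\label{kihara}
\begin{itemize}
\item[(1)] If $A\in\W$, then $A\in\V$ and $\widetilde A$ has the homotopy type of a $CW$-complex.
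\item[(2)] Locally smoothly contractible diffeological spaces, in particular manifolds, are in $\V$.
\item[(3)] Open subsets of Hilbert spaces and finite-dimensional manifolds are in $\W$.
\item[(4)] If $A\in\W$ and $Y\in\V$, then $\iota_{A,Y}$ is a weak equivalence.
\end{itemize}
\end{thm}
\begin{proof}
See Corollary 1.6 and Theorems 1.11, 1.10, and 1.7 of \cite{K3}, respectively.
\end{proof}

\begin{lem}\label{model}
Let $A\in\V$ be such that $\widetilde A$ has the homotopy type of a $CW$-complex. Suppose that $\pi_0\iota_{A,Y}$ is bijective for $Y=A$ and for all open subsets $Y$ of Hilbert spaces. Then $A$ is smoothly homotopy equivalent to an open subset of a Hilbert space, and hence $A\in\W$.
\end{lem}
\begin{proof}
The space $\widetilde A$ is homotopy equivalent to a simplicial complex $L$. After barycentric subdivision, every finite set of pairwise adjacent vertices of $L$ spans a simplex. Let $\Gamma$ be the vertex set, and let $\Gamma_v$ be the set of vertices $w\ne v$ not adjacent to $v$. The sets
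\[
U_v=\Bigl\{x\in\ell^2(\Gamma)\ \Big|\ x_v>\Bigl(\sum_{w\in\Gamma_v}x_w^2\Bigr)^{1/2}\Bigr\}
\]
are open and convex. We have $U_v\cap U_w=\emptyset$ for $w\in\Gamma_v$, while the characteristic function of a simplex $\sigma$ lies in $\bigcap_{v\in\sigma}U_v$. Their nerve is thus $L$, and $N=\bigcup U_v$ is homotopy equivalent to $\widetilde A$ \cite[Corollary 4G.3]{Ha}.

Let $u:\widetilde A\to N$ and $v:N\to\widetilde A$ be homotopy inverse maps. By the hypothesis and Theorem \ref{kihara}, both can be taken smooth, and both composites are then smoothly homotopic to the identities.
\end{proof}

\begin{lem}\label{connecting}
Every $Y\in\W$ has a connecting map.
\end{lem}
\begin{proof}
By Theorem \ref{kihara} and Lemma \ref{model}, there are an open subset $N$ of a Hilbert space, smooth maps $u:Y\to N$ and $v:N\to Y$, and a smooth homotopy $k$ from $1_Y$ to $vu$. The set $O$ of pairs $(a,b)$ for which the segment $[a,b]$ lies in $N$ is open. Choose a smooth function $\lambda:N\times N\to I$ which is $1$ near the diagonal and has support in $O$.

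If $(uy,ux)\in O$, let $\gamma(y,x,\cdot)$ be the concatenation of $k(y,\cdot)$, the image of $[uy,ux]$ under $v$, and the reverse of $k(x,\cdot)$. Put $\Lambda(y,x,s)=\gamma(y,x,s\lambda(uy,ux))$ if $(uy,ux)\in O$, and $\Lambda(y,x,s)=y$ if $(uy,ux)\notin\supp\lambda$. These smooth maps are defined on two open sets covering $Y\times Y\times I$, and they agree on the overlap.
\end{proof}

\section{Approximation on weakly $C^\infty$-regular manifolds}
We say that a statement about a sequence of maps $g_n$ on $M$ holds {\sl eventually near} $x$ if it holds for all large $n$ on one fixed neighborhood of $x$.

\begin{lem}\label{sequence}
Let $M$ be weakly $C^\infty$-regular and let $f:M\to H$ be a continuous map to a Hilbert space. Then there are smooth maps $g_n:M\to H$ $(n\ge1)$ such that, for all $x\in M$ and $\varepsilon>0$, we have $\|g_n-f(x)\|\le\varepsilon$ eventually near $x$.
\end{lem}
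\begin{proof}
{\sl Step 1: Cut-off sequences.} Let $(W,V)$ satisfy \eqref{wr}. For each $y\notin V$, there is a smooth function $M\to I$ which is $1$ on $W$ and $0$ on an open neighborhood of $y$. Countably many of these neighborhoods cover $M-V$. Taking successive products, we obtain smooth functions $\chi_n:M\to I$ which are $1$ on $W$ and vanish eventually near each point of $M-V$.

{\sl Step 2: The case of a fixed $\varepsilon$.} Choose pairs $(W_i,V_i)$ $(i\ge1)$ satisfying \eqref{wr} and vectors $v_i\in H$ such that the $W_i$ form an open cover of $M$ and $\|f-v_i\|\le\varepsilon$ on $V_i$. Let $\chi_{i,n}$ be given by Step 1, and put
\[
g_n=\sum_{i=1}^n\Bigl(\chi_{i,n}\prod_{l<i}(1-\chi_{l,n})\Bigr)v_i .
\]
Let $x\in W_k$ and $n\ge k$. On $W_k$, the coefficients with $i>k$ vanish and the others have sum $1$. Those with $i\le k$ and $x\notin V_i$ vanish eventually near $x$. Hence, eventually near $x$, the values of $g_n$ are convex combinations of vectors within $\varepsilon$ of $f(x)$.

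{\sl Step 3: The general case.} We use the classical argument for uniform limits of Baire-one functions. Let $(g_n^m)_n$ be given by Step 2 for $\varepsilon=2^{-m}$. Choose a smooth map $\tau:H\to H$ with $\|\tau\|\le3$ and $\tau(v)=v$ for $\|v\|\le2$, and put
\[
g_n=g_n^1+\sum_{m=1}^{n-1}2^{-m}\tau\bigl(2^m(g_n^{m+1}-g_n^m)\bigr).
\]
Fix $x$ and $r$. Eventually near $x$, the terms with $m<r$ equal $g_n^{m+1}-g_n^m$, so that $\|g_n-g_n^r\|\le6\cdot2^{-r}$ and $\|g_n-f(x)\|\le7\cdot2^{-r}$.
\end{proof}

In general, no smooth function of $x$ tells us how large $n$ must be for $g_n(x)$ to be close to $f(x)$, since such a function would yield uniform approximation. However, a smooth function does tell us when the sequence has entered a given open set for good, because this condition involves only the smooth maps $g_n$. This is the key observation of the paper.

\begin{lem}\label{stopping}
Let $M$ be weakly $C^\infty$-regular, $N$ an open subset of a Hilbert space $H$, and $f:M\to N$ a continuous map. Then there is a continuous map $\Phi:M\times[0,\infty]\to N$ which is smooth on $M\times[0,\infty)$ and satisfies $\Phi(\cdot,\infty)=f$.
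\end{lem}
\begin{proof}
Take $g_n$ as in Lemma \ref{sequence}, and define $\Psi:M\times[1,\infty]\to H$ by
\[
\Psi(x,n+s)=(1-\beta(s))g_n(x)+\beta(s)g_{n+1}(x)\quad(s\in I),\qquad\Psi(x,\infty)=f(x).
\]
This map is continuous, and it is smooth on $M\times[1,\infty)$. The sets
\[
B=\{(u,v)\mid[u,v]\not\subset N\},\qquad C_n=\{(u,v)\mid\operatorname{dist}([u,v],H-N)\ge1/n\}
\]
are disjoint and closed in $H\times H$. Choose smooth functions $b_n:H\times H\to I$ which are $1$ on $B$ and $0$ on $C_n$, and put $a_n(x)=b_n(g_n(x),g_{n+1}(x))$. Since $f(x)$ lies in the open set $N$, the functions $a_n$ vanish eventually near each $x$. Thus
\[
\theta=1+\sum_{n\ge1}n\,a_n
\]
is a locally finite sum, and hence smooth.

Let $\theta(x)\le t<\infty$ and $n=\lfloor t\rfloor$. Then $a_n(x)<1$, since otherwise $\theta(x)\ge n+1>t$. Therefore $[g_n(x),g_{n+1}(x)]\subset N$ and $\Psi(x,t)\in N$. So $\Phi(x,t)=\Psi(x,\theta(x)+t)$ has the required properties.
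\end{proof}

For maps in the opposite direction, ordinary approximation is available. We include the standard argument.

\begin{lem}\label{fine}
Let $K$ be an open subset of a separable Hilbert space and $f:K\to M$ a continuous map to a manifold. Every open neighborhood $\Omega\subset K\times M$ of the graph of $f$ contains the graph of a smooth map.
\end{lem}
\begin{proof}
Choose a locally finite open cover $\{O_i\}_{i\ge1}$ of $K$ and charts $\psi_i:U_i\to E_i$ with $f(\overline{O_i})\subset U_i$. Choose smooth functions $\lambda_i:K\to I$ with support in $O_i$ such that the interiors of the sets $\lambda_i^{-1}(1)$ cover $K$. Remove the closed set $\bigcup_i\overline{O_i}\times(M-U_i)$ from $\Omega$.

Put $f_0=f$, and suppose that $f_{i-1}$ is continuous with graph in $\Omega$. Let $\varphi=\psi_if_{i-1}|_{O_i}$, and metrize $E_i$ so that balls are convex. There is a continuous function $\delta>0$ on $O_i$ such that $(1\times\psi_i)(\Omega\cap(O_i\times M))$ contains $\{z\}\times B(\varphi(z),\delta(z))$ for all $z\in O_i$. A partition of unity gives a smooth map $g:O_i\to E_i$ with $g(z)\in B(\varphi(z),\delta(z))$. Put
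\[
f_i=\psi_i^{-1}\bigl((1-\lambda_i)\varphi+\lambda_ig\bigr)\ \text{ on }O_i,\qquad f_i=f_{i-1}\ \text{ elsewhere}.
\]
Then $f_i$ is continuous with graph in $\Omega$. It is smooth on the interior of $\lambda_i^{-1}(1)$ and on every open set where $f_{i-1}$ is smooth. The sequence $(f_i)$ is locally stationary, and its limit is the desired map.
\end{proof}

\begin{prop}\label{identity}
Let $M$ be weakly $C^\infty$-regular. Then there are an open subset $K$ of a separable Hilbert space and smooth maps
\[
M\times[0,1)\xrightarrow{\ q\ }K\xrightarrow{\ j\ }M
\]
such that $h_s(x)=jq(x,s)$ $(s<1)$ and $h_1(x)=x$ define a continuous homotopy $h:M\times I\to M$.
\end{prop}
\begin{proof}
Being metrizable and locally completely metrizable, $M$ is completely metrizable. As it is separable, it is homeomorphic to a closed subset of $\R^{\mathbb N}$, and hence of $\ell^2$ \cite{BP}. It is also an absolute neighborhood retract \cite[Theorem 5]{P1}. So there are an open set $N\subset\ell^2$ and continuous maps $e:M\to N$ and $r:N\to M$ with $re=1_M$.

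Fix a metric $d$ on $M$ and put $K=N\times\R$. By Lemma \ref{fine}, there is a smooth map $j:K\to M$ with $d(j(z,t),r(z))<2^{-t}$. Let $\Phi$ be given by Lemma \ref{stopping} for $e$, and put $q(x,s)=(\Phi(x,t),t)$ with $t=s/(1-s)$. Then
\[
d(jq(y,s),x)\le2^{-t}+d(r\Phi(y,t),x)\longrightarrow0\quad\text{as }(y,s)\to(x,1).\qedhere
\]
\end{proof}

We keep the notation $K,q,j,h$ below, and put $p=q(\cdot,0)$. Thus $h_0=jp$.

\section{Smoothing of continuous maps}
In this section, we prove Theorem \ref{smoothing}.

\subsection{Sufficiency of weak $C^\infty$-regularity}
\begin{lem}\label{retract}
Let $M$ be weakly $C^\infty$-regular and $Y\in\V$.
\begin{itemize}
\item[(1)] $\iota_{M,Y}$ has a right inverse in the homotopy category of $\mathcal S$. In particular, every continuous map $M\to\widetilde Y$ is homotopic to a smooth map.
\item[(2)] If $(jp)^*:\D(M,Y)\to\D(M,Y)$ is smoothly homotopic to the identity, then $\iota_{M,Y}$ is a weak equivalence.
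\end{itemize}
\end{lem}
\begin{proof}
Consider the following commutative diagram in the homotopy category:
\[
\begin{tikzcd}
S^\D\D(M,Y)\arrow[r,"j^*"]\arrow[d,"\iota_{M,Y}"]&S^\D\D(K,Y)\arrow[r,"p^*"]\arrow[d,"\iota_{K,Y}"]&S^\D\D(M,Y)\arrow[d,"\iota_{M,Y}"]\\
S\C(M,\widetilde Y)\arrow[r,"j^*"]&S\C(K,\widetilde Y)\arrow[r,"p^*"]&S\C(M,\widetilde Y).
\end{tikzcd}
\]
The middle vertical arrow is invertible by Theorem \ref{kihara}, and the lower composite is the identity because of $h$. Hence $\iota_{M,Y}\,p^*\,\iota_{K,Y}^{-1}\,j^*=1$. Under the hypothesis of Part 2, the upper composite is also the identity, so that $p^*\,\iota_{K,Y}^{-1}\,j^*\,\iota_{M,Y}=1$.
\end{proof}

The homotopy $h$ need not be smooth at $s=1$. A connecting map on the target removes this singularity.

\begin{prop}\label{main}
If $M$ is weakly $C^\infty$-regular and $Y\in\V$ has a connecting map $\Lambda$, then $\iota_{M,Y}$ is a weak equivalence.
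\end{prop}
\begin{proof}
For $f\in\D(M,Y)$, $x\in M$, and $s\in I$, put
\[
F_s(f)(x)=\Lambda\bigl(f(h_0x),f(x),s\bigr),\qquad F'_s(f)(x)=\Lambda\bigl(f(h_sx),f(x),1\bigr).
\]
Then $F_0=(jp)^*$, $F_1=F'_0$, and $F'_1$ is the identity. The homotopy $F$ is smooth. By Lemma \ref{retract}(2), it remains to prove that $F'$ is smooth.

A plot of $\D(M,Y)$ is a smooth map $\varphi:O\times M\to Y$ with $O$ open in some $\R^n$. We must show that
\begin{equation}\label{plot}
(u,x,s)\longmapsto\Lambda\bigl(\varphi(u,h_sx),\varphi(u,x),1\bigr)
\end{equation}
is smooth on $O\times M\times I$. This is clear for $s<1$. The equality $\Lambda(\varphi(u,y),\varphi(u,x),1)=\varphi(u,x)$ holds on an open subset of the manifold $O\times M\times M$ containing all points $(u,x,x)$. Since $h$ is continuous and $h_1=1_M$, the map \eqref{plot} equals $\varphi(u,x)$ on a neighborhood of $O\times M\times\{1\}$. So it is smooth there too.
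\end{proof}

Weak $C^\infty$-regularity passes from $M$ to $M\times\R^n$, as one sees using product neighborhoods, and it passes to open subsets. Hence, in Theorem \ref{smoothing}, (i) implies (ii) by Proposition \ref{main} and Lemma \ref{connecting}, and (i) implies (iii) by Lemma \ref{retract}(1). Each of (ii) and (iii) implies (iv).

\subsection{Necessity of weak $C^\infty$-regularity}
Assume (iv), and let $V$ be an open neighborhood of $x_0\in M$. Choose a continuous function $\rho:M\to\R$ with $\rho(x_0)=-1$ and $\rho=1$ outside $V$. Put
\[
U=\{(x,t)\in M\times\R\mid\rho(x)+it\ne0\},\qquad f(x,t)=\frac{\rho(x)+it}{|\rho(x)+it|}.
\]
Let $g:U\to S^1$ be a smooth map homotopic to $f$. Then $g=fe^{i\alpha}$ for a continuous function $\alpha:U\to\R$. For $t\ne0$, put
\[
\vartheta(x,t)=\operatorname{Arg}(\rho(x)+it)+\alpha(x,t),
\]
where $\operatorname{Arg}$ takes values in $(-\pi,\pi)$. This is a continuous lift of $g$, and hence smooth. Therefore the functions $u_n(x)=\vartheta(x,1/n)-\vartheta(x,-1/n)$ are smooth on all of $M$.

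The function $\alpha$ is continuous at $(x,0)$ whenever $\rho(x)\neq0$. So $u_n(x)\to2\pi$ as $(n,x)\to(\infty,x_0)$, whereas $u_n(y)\to0$ for each $y\notin V$. Choose a neighborhood $W\subset V$ of $x_0$ and $n_0$ such that $u_n>\pi$ on $W$ for all $n\ge n_0$. Given $y\notin V$, take $n\ge n_0$ with $u_n(y)<\pi$, and compose $u_n$ with a smooth function vanishing exactly on $[\pi,\infty)$. This proves \eqref{wr} and completes the proof of Theorem \ref{smoothing}.\qed

\section{Extension of smooth germs}
In this section, we prove Theorem \ref{regular}. Weak $C^\infty$-regularity can be checked on each component, so we consider a manifold $M$ with a single model space $E$.

Let $B$ be an open ball in a Banach space and $F$ a Banach space. Let $\Pol(B,F)$ be the closure of the continuous polynomial maps $B\to F$ with respect to the norms $\|u\|_n=\max_{k\le n}\sup_B\|D^ku\|$ $(n\ge0)$. It is complete, and it is a module over $\Pol(B,\R)$. We treat two settings simultaneously.
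\begin{itemize}
\item[(A)] $E$ and $F$ are Banach spaces, and $M$ is real analytic. Only analytic charts are used. A map is {\sl admissible} if, in charts, each point has a ball $B$ around it on which the map lies in $\Pol(B,F)$.
\item[(B)] $F$ is $\R$ or $E$, and all smooth germs on $E$ with values in $\R$ or $F$ extend smoothly to $E$. Here {\sl admissible} means smooth.
\end{itemize}
A {\sl zero set} is the set of zeros of an admissible real function on $E$. Zero sets are closed under finite unions and intersections, by Part 1 of the next lemma.

\begin{lem}\label{admissible}
In both settings, the following hold.
\begin{itemize}
\item[(1)] Admissibility is local and independent of the chart. Admissible $F$-valued maps form a module over admissible real functions. A smooth function of finitely many admissible real functions is admissible.
\item[(2)] Every point of $E$ has a neighborhood basis consisting of zero sets.
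\item[(3)] Every admissible germ at a point of $E$, with values in $\R$ or $F$, is the germ of an admissible map on $E$.
\end{itemize}
\end{lem}
\begin{proof}
(1) Only setting (A) needs an argument. Analytic maps are admissible, since their Taylor series converge with all derivatives on small balls. Smooth functions on open subsets of $\R^n$ are admissible by the Weierstrass theorem. Tuples of admissible maps are admissible. So it suffices to show that composites of admissible maps are admissible.

Let polynomials $P_n$ converge to $u$ in $\Pol(B,F)$, and let polynomials $Q_n$ converge to $v$ in $\Pol(B',F')$, where $B$ and $B'$ are centered at $x$ and $u(x)$. Shrink $B$ so that $u(B)$ lies in the ball concentric with $B'$ of half the radius. For large $n$, we have $P_n(B)\subset B'$ and
\[
\sup_B\|(D^kQ_n)\circ P_n-(D^kv)\circ u\|\le\|Q_n-v\|_k+\|v\|_{k+1}\|P_n-u\|_0.
\]
By the chain rule, $Q_n\circ P_n\to v\circ u$ in every norm $\|\cdot\|_k$.

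(2) Let $\nu$ be a continuous seminorm on $E$. By separability and the Hahn--Banach theorem, $\nu=\sup_i|\ell_i|$ for a sequence of continuous linear functionals $\ell_i$. Choose a smooth function $\kappa:\R\to I$ which vanishes exactly on $[-1,1]$ and is $1$ outside $[-2,2]$. The series $a=\sum_i2^{-i}\kappa\circ\ell_i$ converges uniformly with all derivatives on the normed space $E/\nu^{-1}(0)$. So $a$ is smooth, and it vanishes exactly on $\{\nu\le1\}$. In setting (A), each $\kappa\circ\ell_i$, and hence $a$, lies in $\Pol(B,\R)$ for every ball $B$. Translates of the sets $\{\nu\le1\}$ give the required bases.

(3) In setting (B), this is the hypothesis. In setting (A), after translating and rescaling, we are given $u\in\Pol(B,F)$ with $B=\{\|x\|<3\}$. Take $\ell_i$ as above for the norm, and put $\chi_n=\prod_{i\le n}(1-\kappa\circ\ell_i)\in\Pol(B,\R)$. These functions are $1$ on the unit ball, and they vanish eventually near each $x$ with $\|x\|>2$. Choose polynomials $P_n$ converging to $u$ so fast that $\|\chi_n(P_{n+1}-P_n)\|_n\le2^{-n}$ on $B$. The series
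\[
P_1+\sum_{n\ge1}\chi_n\,(P_{n+1}-P_n)
\]
converges in $\Pol(B,F)$ and is locally finite on $\{\|x\|>2\}$. It therefore defines an admissible map on $E$, which equals $u$ on the unit ball.
\end{proof}

Call a closed subset of $M$ {\sl admissible} if it is locally the set of zeros of an admissible real function. A {\sl cell} is a closed subset $A$ of $M$, contained in the domain of a chart $\psi$, such that $\psi(A)$ is a zero set. Cells are admissible. By Lemma \ref{admissible}(2) and the regularity of the topology of $M$, each point has a neighborhood basis of cells.

\begin{prop}[cf.\ \cite{A1,A2}]\label{extension}
Let $C\subset M$ be an admissible closed set. Every admissible map $u$ with values in $\R$ or $F$ defined near $C$ agrees near $C$ with an admissible map on $M$.
\end{prop}
\begin{proof}
{\sl Step 1: Gluing along two zero sets.} Let $Z_k=a_k^{-1}(0)$ $(k=1,2)$ be zero sets, and let $v_1,v_2$ be admissible maps on $E$ which agree near $Z_1\cap Z_2$. Put $v=v_1$ on $Z_1\cap Z_2$ and
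\[
v=v_1+\beta\Bigl(\frac{a_1^2}{a_1^2+a_2^2}\Bigr)(v_2-v_1)
\]
elsewhere. Near $Z_1\cap Z_2$, we have $v=v_1=v_2$. So $v$ is admissible on $E$, and $v=v_k$ near $Z_k$.

{\sl Step 2: The case $M=E$.} By Lemma \ref{admissible}(2), (3) and the Lindel\"of property, there are zero sets $B_1,B_2,\dots$ whose interiors cover $E$, such that each $C\cap B_n$ is a zero set and $u$ agrees near $C\cap B_n$ with an admissible map $u_n$ on $E$. Put $L_n=B_1\cup\dots\cup B_n$ and $w_1=u_1$.

Suppose that $w_n$ is admissible on $E$ and equals $u$ near $C\cap L_n$. Step 1, applied to $L_n$ and $C\cap B_{n+1}$, gives an admissible map $w_{n+1}$ which equals $w_n$ near $L_n$ and $u_{n+1}$ near $C\cap B_{n+1}$. Since the interiors of the $L_n$ cover $E$, the map which is $w_n$ on each $L_n$ is admissible and equals $u$ near $C$.

{\sl Step 3: The general case.} Choose cells $A_1,A_2,\dots$ whose interiors cover $M$. Put $C_n=C\cup A_1\cup\dots\cup A_n$, $C_0=C$, and $u_0=u$. Suppose that an admissible map $u_{n-1}$ is defined near $C_{n-1}$. The chart of $A_n$ carries $C_{n-1}\cap A_n$ to an admissible closed subset of $E$. By Step 2, there is an admissible map $v$ near $A_n$ which equals $u_{n-1}$ on an open set $O\supset C_{n-1}\cap A_n$.

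The disjoint closed sets $C_{n-1}-O$ and $A_n-O$ have disjoint open neighborhoods $O'$ and $O''$ inside the domains of $u_{n-1}$ and $v$. Let $u_n$ be $u_{n-1}$ on $O\cup O'$ and $v$ on $O\cup O''$. The map which is $u_n$ on each $C_n$ is the desired extension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{regular}]
(1) Given a neighborhood $V$ of $x$ in $M$, choose a closed convex neighborhood $B$ of $x$ in the ambient space with $W=B\cap M\subset V$. For $y\in M-V$, there is a continuous linear functional $\ell$ with $\ell(y)>\sup_B\ell$. A smooth function of $\ell$ then verifies \eqref{wr}.

(2) Given a neighborhood $V$ of $x$, let $W\subset V$ be a cell which is a neighborhood of $x$. For $y\notin V$, choose a cell $A\ni y$ disjoint from $W$. Apply Proposition \ref{extension} in setting (A) to the function which is $0$ near $W$ and $1$ near $A$.

(3) The first assertion follows in the same way, using setting (B) with $F=\R$. For the second, suppose that all continuous maps to $S^1=\R/\mathbb Z$ from manifolds modelled on $E\times\R$ are homotopic to smooth maps. Let $u$ be a smooth function on an open neighborhood $U_1$ of $0\in E$. By the proof of Lemma \ref{admissible}(2), there is $a\in C^\infty(E)$ such that $A=a^{-1}(0)$ is a neighborhood of $0$ contained in $U_1$. Put $U_2=E-A$.

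Glue $U_1\times\R$ to $U_2\times\R$ by $(x,t)_1=(x,t+u(x)/a(x))_2$. The result is a smooth principal $\R$-bundle $P$ over $E$, which is topologically trivial. So $P/\mathbb Z$ is a manifold homeomorphic to $E\times S^1$. A smooth map homotopic to its projection to $S^1$ lifts to a smooth function $g:P\to\R$ with $g(z+1)=g(z)+1$. The smooth function $\bar g(z)=\int_0^1g(z+t)\,dt$ then satisfies $\bar g(z+c)=\bar g(z)+c$ for all $c\in\R$.

Put $v_k(x)=\bar g((x,0)_k)$. Then $v_1=v_2+u/a$ on $U_1\cap U_2$. Thus $u-av_1$ on $U_1$ and $-av_2$ on $U_2$ define a smooth function on $E$, and it equals $u$ on $A$. So $E$ has the extension property.
\end{proof}

\section{Manifolds having the smooth homotopy type of a cofibrant object}
Every manifold is in $\V$ and has the homotopy type of a $CW$-complex \cite{P1,Mi}. So Lemma \ref{model} is available for manifolds.

\begin{proof}[Proof of Theorem \ref{criterion}]
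Necessity is Lemma \ref{connecting}. Conversely, let $M$ have a connecting map. By Proposition \ref{main} and Lemma \ref{connecting}, $\iota_{M,Y}$ is a weak equivalence for $Y=M$ and for all open subsets $Y$ of Hilbert spaces. Now apply Lemma \ref{model}.
\end{proof}

\subsection{Proof of Parts 1 and 2 of Theorem \ref{cofibrant}}
(1) Since $\W$ is closed under coproducts, we may assume that the group $G$ is connected. It is then separable and metrizable. It has a real analytic structure for which the local inverse of $\exp:\mathfrak g\to G$ is a chart \cite[Section IV.1]{Ne}. So $G$ is weakly $C^\infty$-regular by Theorem \ref{regular}(2). Proposition \ref{extension}, in setting (A) with $F=\mathfrak g$, gives a smooth map $L:G\to\mathfrak g$ with $\exp L(g)=g$ near the unit. Then
\[
\Lambda(y,x,s)=y\exp\bigl(sL(y^{-1}x)\bigr)
\]
is a connecting map, and Theorem \ref{criterion} applies.

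(2) We use the following standard facts on these manifolds of maps (\cite{P2}, \cite[Section 42]{KM}). A closed embedding $N\subset\R^d$ makes them submanifolds of the separable Fr\'echet spaces $C^k(Z,\R^d)$ and $W^{k,p}(Z,\R^d)$. Composition with a smooth map of targets is smooth. Their topology is at least as fine as the compact-open topology.

They are therefore weakly $C^\infty$-regular by Theorem \ref{regular}(1). By Lemma \ref{connecting}, $N$ has a connecting map $\Lambda$. After reparametrization by $\beta$, it extends smoothly to $N\times N\times\R$. Then $(f,g,s)\mapsto\Lambda(f(\cdot),g(\cdot),s)$ is a connecting map for the manifold of maps, and Theorem \ref{criterion} applies.\qed

\subsection{Proof of Part 3 of Theorem \ref{cofibrant}}
After rescaling, we have a smooth map $b:E\to E$ with $\|b\|\le1$ which is the identity near $0$. Every smooth germ $u$ at $x_0\in E$ extends to $E$ as $u(x_0+\varepsilon b((x-x_0)/\varepsilon))$ with $\varepsilon$ small \cite{BR}. So we are in setting (B) with $F=E$. In particular, $M$ is weakly $C^\infty$-regular, and we have $K,q,j,h$ as in Proposition \ref{identity}.

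\medskip\noindent{\sl Step 1: Reduction.} It suffices to construct a smooth map $\Lambda':K\times M\times I\to M$ such that
\begin{itemize}
\item[(a)] $\Lambda'(z,x,0)=j(z)$;
\item[(b)] each $x_0\in M$ has a neighborhood $W$ such that $\Lambda'(z,x,1)=x$ whenever $x,j(z)\in W$.
\end{itemize}
Indeed, by (b) and the continuity of $h$, the map $(x,s)\mapsto\Lambda'(q(x,s),x,1)$ equals $x$ near $M\times\{1\}$, so it extends smoothly to $M\times I$. Preceding it by $\Lambda'(p(x),x,s)$, we get a smooth homotopy from $jp$ to $1_M$. Lemmas \ref{retract}(2) and \ref{model} then give $M\in\W$.

\medskip\noindent{\sl Step 2: Construction of $\Lambda'$.} By Proposition \ref{extension}, each point lies in a chart which extends to a smooth map $M\to E$. Choose a locally finite open cover $\{V_i\}_{i\ge1}$ of $M$ and charts $\psi_i:U_i\to E$ with $\overline{V_i}\subset U_i$ which have such extensions $\bar\psi_i$. Write $y+_iv=\psi_i^{-1}(\psi_i(y)+v)$. This is defined on an open neighborhood of $U_i\times\{0\}$ in $U_i\times E$.

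There is a continuous function $\eta:M\to(0,\infty)$ such that
\[
(\cdots(y+_{i_1}v_1)\cdots)+_{i_m}v_m
\]
is defined whenever $i_1<\dots<i_m$, $y\in V_{i_1}\cap\dots\cap V_{i_m}$, and all $\|v_l\|\le\eta(y)$. To see this, note that near a given point only the finitely many indices $i$ for which $\overline{V_i}$ contains that point occur. So a positive constant works near each point, and we combine these constants by a continuous partition of unity.

On $K$ we have smooth partitions of unity. Choose a smooth function $\varepsilon$ on $K$ with $\frac12\eta\circ j<\varepsilon<\eta\circ j$. Choose smooth functions $\lambda_i:K\to I$ with $\supp\lambda_i\subset j^{-1}(V_i)$ such that at each point some $\lambda_i$ equals $1$. Given $(z,x,s)$, put $y_0=j(z)$. Put $y_i=y_{i-1}$ if $j(z)\notin V_i$, and otherwise put
\[
y_i=y_{i-1}+_i\,s\,\lambda_i(z)\,\varepsilon(z)\,b\Bigl(\frac{\bar\psi_i(x)-\psi_i(y_{i-1})}{\varepsilon(z)}\Bigr).
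\]
These points are defined by the choice of $\eta$. Inductively, $y_i$ is smooth in $(z,x,s)$ on each of the open sets $\{j(z)\in V_i\}$ and $\{z\notin\supp\lambda_i\}$, and hence everywhere. The sequence $(y_i)$ is locally stationary. Its limit $\Lambda'(z,x,s)$ is smooth and satisfies (a).

\medskip\noindent{\sl Step 3: Verification of (b).} Let $s=1$, and let $J$ be the finite set of $i$ with $x_0\in\overline{V_i}$. If $j(z)$ is close to $x_0$, then only indices in $J$ contribute, and $\varepsilon(z)>\eta(x_0)/4$. Let $i\in J$. If $x$ and $y_{i-1}$ are close enough to $x_0$, then $b$ acts as the identity in the formula above, and
\begin{equation}\label{convex}
\psi_i(y_i)=(1-\lambda_i(z))\,\psi_i(y_{i-1})+\lambda_i(z)\,\psi_i(x).
\end{equation}
In particular, $y_i$ tends to $x_0$ when $x$ and $y_{i-1}$ do, uniformly in the value of $\lambda_i(z)$. By induction over $J$, there is a neighborhood $W$ of $x_0$ such that \eqref{convex} holds for all $i\in J$ whenever $x,j(z)\in W$. Some $i\in J$ has $\lambda_i(z)=1$. By \eqref{convex}, $y_i=x$ for this index and for all later ones. This proves (b).

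\medskip
Finally, we exhibit $b$ for the spaces named in the theorem. Let $\phi\in C_c^\infty(\R)$ be real-valued and equal to the identity near $0$. On the self-adjoint part of a $C^*$-algebra, the bounded map $a\mapsto\phi(a)=\int\hat\phi(t)e^{ita}\,dt$ is smooth, because the $k$-th derivative of $a\mapsto e^{ita}$ has norm at most $|t|^k$ by Duhamel's formula. This covers the real space $C[0,1]$. For the whole algebra, apply $\phi$ to the real and imaginary parts.\qed

\subsection{Consequences}
\begin{cor}\label{deRham}
Let $M$ be a weakly $C^\infty$-regular manifold. The de Rham map $H^*_{dR}(M)\to H^*(M;\R)$ is surjective, and it is bijective if $M$ has a connecting map. In particular, de Rham's theorem holds for all the spaces in Theorem \ref{cofibrant}.
\end{cor}
\begin{proof}
The de Rham map is natural, and it is bijective for open subsets of Hilbert spaces \cite[34.7]{KM}. Since $p^*j^*$ is the identity on singular cohomology, it is surjective for $M$. If $M\in\W$, then $M$ is smoothly homotopy equivalent to an open subset of a Hilbert space by Lemma \ref{model}, and de Rham cohomology is invariant under smooth homotopies \cite[34.2]{KM}. Disconnected Lie groups are treated componentwise.
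\end{proof}

\begin{exa}
Let $N$ be a finite-dimensional manifold. The inclusion $C^\infty(S^1,N)\to C^0(S^1,N)$ is a topological homotopy equivalence \cite{P2,St}. By Theorems \ref{cofibrant}(2) and \ref{kihara}(4), it has a smooth homotopy inverse, and the homotopies can be chosen smooth. This holds although, for $\dim N>0$, no chart of $C^0(S^1,N)$ carries a smooth bump function.
\end{exa}

By Theorems \ref{smoothing} and \ref{regular}(3), continuous maps can be smoothed up to homotopy on all separable metrizable Banach manifolds exactly when the following local question has a positive answer. See \cite{BR} for related negative results in class $C^2$.

\begin{problem}\label{problem}
Does every separable Banach space have the extension property?
\end{problem}

\begin{thebibliography}{99}
\bibitem{A1} C. J. Atkin, {\it Extension of smooth functions in infinite dimensions, I: unions of convex sets}, Studia Math. 146 (2001), 201--226.
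\bibitem{A2} C. J. Atkin, {\it Extension of smooth functions in infinite dimensions II: manifolds}, Studia Math. 150 (2002), 215--241.
\bibitem{BR} G. Belitskii and V. Rayskin, {\it A new method of extension of local maps of Banach spaces. Applications and examples}, arXiv:1706.08513.
\bibitem{BP} C. Bessaga and A. Pe\l czy\'nski, {\it Selected Topics in Infinite-Dimensional Topology}, PWN, 1975.
\bibitem{BF} R. Bonic and J. Frampton, {\it Smooth functions on Banach manifolds}, J. Math. Mech. 15 (1966), 877--898.
\bibitem{Cl} A. Clough, {\it The homotopy theory of differentiable sheaves}, arXiv:2309.01757.
\bibitem{Ha} A. Hatcher, {\it Algebraic Topology}, Cambridge University Press, 2002.
\bibitem{K1} H. Kihara, {\it Model category of diffeological spaces}, J. Homotopy Relat. Struct. 14 (2019), 51--90.
\bibitem{K2} H. Kihara, {\it Quillen equivalences between the model categories of smooth spaces, simplicial sets, and arc-generated spaces}, arXiv preprint, 2017.
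\bibitem{K3} H. Kihara, {\it Smooth homotopy of infinite-dimensional $C^\infty$-manifolds}, Mem. Amer. Math. Soc. 289 (2023); numbering as in arXiv:2002.03618.
\bibitem{KM} A. Kriegl and P. W. Michor, {\it The Convenient Setting of Global Analysis}, Amer. Math. Soc., 1997.
\bibitem{Ku} J. Kurzweil, {\it On approximation in real Banach spaces}, Studia Math. 14 (1954), 214--231.
\bibitem{Le} L. Lempert, {\it The Dolbeault complex in infinite dimensions III}, Invent. Math. 142 (2000), 579--603.
\bibitem{Mi} J. Milnor, {\it On spaces having the homotopy type of a CW-complex}, Trans. Amer. Math. Soc. 90 (1959), 272--280.
\bibitem{Ne} K.-H. Neeb, {\it Towards a Lie theory of locally convex groups}, Jpn. J. Math. 1 (2006), 291--468.
\bibitem{P1} R. S. Palais, {\it Homotopy theory of infinite dimensional manifolds}, Topology 5 (1966), 1--16.
\bibitem{P2} R. S. Palais, {\it Foundations of Global Non-linear Analysis}, Benjamin, 1968.
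\bibitem{PS} I. Patyi and S. B. Simon, {\it On real analytic Banach manifolds}, arXiv:0810.0206.
\bibitem{St} A. Stacey, {\it Constructing smooth manifolds of loop spaces}, Proc. Lond. Math. Soc. 99 (2009), 195--216.
\bibitem{To} H. Toru\'nczyk, {\it Smooth partitions of unity on some non-separable Banach spaces}, Studia Math. 46 (1973), 43--51.
\bibitem{Wo} C. Wockel, {\it A generalization of Steenrod's approximation theorem}, Arch. Math. (Brno) 45 (2009), 95--104.
\end{thebibliography}
\end{document}
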